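\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\ee{\mathbf{e}}
\def\eps{\varepsilon}

\begin{document}

\title[Sharpness of the Catellier--Gubinelli perturbation theorem]{Sharpness of the Catellier--Gubinelli perturbation theorem for irregular paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catellier and Gubinelli showed that a smooth perturbation lowers the irregularity exponent of a path by at most $1/2$, and conjectured that it does not lower it at all. We prove that every non-constant smooth perturbation produces the full loss for some path. For linear perturbations we find all possible pairs of exponents, in every dimension and every H\"older class. The paths are explicit. We also obtain explicit paths in $\RR^d$ with the irregularity exponents of fractional Brownian motion.
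\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Result}
Following Catellier and Gubinelli \cite{CG}, call a continuous path $w:[0,1]\to\RR^d$ \emph{$(\rho,\gamma)$-irregular} if
\begin{equation}\label{irr}
\left|\int_s^t e^{2\pi i\,\xi\cdot w(u)}\,du\right|\lesssim (t-s)^{\gamma}(1+|\xi|)^{-\rho}
\end{equation}
for all $\xi\in\RR^d$ and $0\le s<t\le1$. Let $\rho_\gamma(w)$ be the supremum of the $\rho\ge0$ for which this holds. We study how this exponent changes when a regular function is added to $w$. Two restrictions are known.

\begin{theorem}[Catellier--Gubinelli, Galeati--Gubinelli]\label{known}
Let $1/2\le\gamma<1$ and $0<H\le1$. Suppose that $w:[0,1]\to\RR^d$ is $H$-H\"older and $\varphi:[0,1]\to\RR^d$ is Lipschitz. Then $a=\rho_\gamma(w)$ and $b=\rho_\gamma(w+\varphi)$ satisfy
\begin{enumerate}[(A)]
\item $0\le a,b\le(1-\gamma)/H$;
\item $|a-b|\le1-\gamma$.
\end{enumerate}
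\end{theorem}

Here (A) is the scaling restriction of \cite{GG}, and (B) is a version of the perturbation theorem \cite[Theorem 1.6]{CG}. Just before that theorem, Catellier and Gubinelli conjecture that for smooth $\varphi$ there is no loss: if $w$ is $(\rho,\gamma)$-irregular, then so is $w+\varphi$.

We show that (A) and (B) are the only restrictions, even when $\varphi$ is linear.

\begin{theorem}[Main Theorem]\label{main}
Let $d\ge1$, $1/2\le\gamma<1$ and $0<H\le1$. Let $\varphi(t)=tv$, where $v\in\RR^d\setminus\{0\}$. For every pair $(a,b)$ satisfying (A) and (B), there is an $H$-H\"older path $w:[0,1]\to\RR^d$ such that
\[
\rho_\gamma(w)=a\qquad\text{and}\qquad\rho_\gamma(w+\varphi)=b .
\]
\end{theorem}

The path is given by formula \eqref{w def}. The largest loss allowed by (B) also occurs for every other non-constant smooth perturbation.

\begin{theorem}\label{nonlinear}
Let $d,\gamma,H$ be as above, let $0\le a\le(1-\gamma)/H$, and let $\varphi\in C^2([0,1];\RR^d)$ be non-constant. There is an $H$-H\"older path $w$ such that
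\[
\rho_\gamma(w)=a\qquad\text{and}\qquad\rho_\gamma(w+\varphi)=\max\{a-(1-\gamma),0\}.
\]
\end{theorem}

\begin{remark}
Given $\rho>0$, take $\rho<a<\rho+1-\gamma$ and $H$ small. Theorem \ref{nonlinear} then refutes the conjecture for every $d$, every $\rho>0$, every $\gamma\in[1/2,1)$ and every non-constant smooth $\varphi$.

A path is called \emph{$\rho$-irregular} if it is $(\rho,\gamma)$-irregular for some $\gamma>1/2$. Interpolating \eqref{irr} with the trivial bound $t-s$ shows that the supremum of such $\rho$ is $\rho_{1/2}(w)$. The sharp loss for $\rho$-irregularity is therefore $1/2$.
\end{remark}

\subsection{Explicit Irregular Paths and Salem Curves}
The path in Theorem \ref{main} is a modification of a Takagi-type series $W=W_{d,H}$, defined in \eqref{W def}. This series attains the bound (A), and it continues to do so after any linear drift is added.

\begin{theorem}\label{W thm}
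Let $d\ge1$ and $0\le H\le1$. The path $W:[0,1]\to\RR^d$ is continuous, and it is $H$-H\"older if $H>0$. Let $0<h\le1$ with $h\ge H$, let $1/2\le\gamma<1$, and let $\eps>0$. Then
\[
\left|\int_s^t e^{2\pi i(\theta u+\xi\cdot W(u))}\,du\right|\lesssim (t-s)^\gamma\big(1+|\theta|+|\xi|^{1/h}\big)^{-(1-\gamma)+\eps}
\]
for all $\theta\in\RR$, $\xi\in\RR^d$ and $0\le s<t\le1$.
\end{theorem}

Thus $W$ is $\rho$-irregular for all $\rho<1/(2H)$, as fractional Brownian motion of index $H$ is. When $H=0$, it is $\rho$-irregular for every $\rho$.

A compact set is Salem if, for every $\sigma$ below its Hausdorff dimension, it carries a probability measure with Fourier transform $O(|\xi|^{-\sigma/2})$. An $H$-H\"older image of an interval has dimension at most $\min\{d,1/H\}$. So the case $\gamma=1/2$, $\theta=0$ of Theorem \ref{W thm} gives

\begin{corollary}
If $0<H\le1$ and $0\le s<t\le1$, then $W([s,t])$ is a Salem set of dimension $\min\{d,1/H\}$.
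\end{corollary}

\subsection{Notation}
We put $e(u)=e^{2\pi iu}$ and $\kappa=1-\gamma\in(0,1/2]$. For a vector $\xi$, we write $|\xi|$ for its \emph{maximum} norm. The first coordinate of $\xi\in\RR^d$ is $\xi^1$, and $\ee=(1,0,\dots,0)$. The fractional part of $u$ is $\{u\}$.

A compact interval $I$ has length $|I|$ and left endpoint $t_I$, and $\Delta_If=f(t_I+|I|)-f(t_I)$. We set $[f]_H=\sup_{s\ne t}|f(t)-f(s)|/|t-s|^H$.

Both $A\lesssim B$ and $A=O(B)$ mean $|A|\le CB$. The constant may depend on the fixed data $d,H,h,\gamma,\eps$, and on any path that has been fixed. It never depends on frequencies, intervals or levels of the construction.

\subsection{Organization of the Paper}
Section \ref{sec motivation} gives background and outlines the argument. Section \ref{sec nt} proves an exponential sum estimate, Section \ref{sec functions} defines $W$, and Section \ref{sec fourier} proves Theorem \ref{W thm}. The lower bounds on the exponents in Theorem \ref{main} are Proposition \ref{lower} in Section \ref{sec w}. The upper bounds are Proposition \ref{upper} in Section \ref{sec failure}. For completeness, Section \ref{sec necessary} proves Theorem \ref{known} in the form stated here. Theorem \ref{nonlinear} is deduced in Section \ref{sec appendix}, and Section \ref{sec glossary} lists the fixed symbols.

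\section{Motivation and Discussion}\label{sec motivation}

\subsection{Irregular Paths}
Davie \cite{Davie} proved that, for bounded measurable $f$, the equation $dx=f(x)\,dt+dw$ has a unique solution for almost every Brownian path $w$. Catellier and Gubinelli introduced \eqref{irr} to explain effects of this kind through a property of the individual path. By Plancherel's theorem, \eqref{irr} says that the averaging operator $f\mapsto\int_s^tf(\cdot+w(u))\,du$ gains $\rho$ derivatives in $L^2$, with norm $O((t-s)^\gamma)$. The condition has since been applied to dispersive equations with modulated dispersion \cite{ChG} and to mixing by rough shear flows \cite{GGmix}.

The perturbation problem arises because a solution $x$ differs from $w$ by a Lipschitz function. Theorem \ref{main} shows that $x$ can be less irregular than $w$ by the full amount in (B), even when the drift $f$ is constant.

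\subsection{Previous Work on the Sharpness of Theorem \ref{known}}
There is no loss for typical paths. Fractional Brownian motion is almost surely $\rho$-irregular for all $\rho<1/(2H)$ \cite[Theorem 1.4]{CG}. It remains so after suitable adapted perturbations; see \cite[Theorem 1.7]{CG} and \cite[Section 9]{GGe}. Galeati and Gubinelli \cite{GG} proved that a prevalent H\"older path has the same exponents and stays irregular under smooth perturbations. Romito and Tolomeo \cite{RT} obtained stability results for a different notion of irregularity.

In the other direction, the scalar path $w(t)=-t$ has $\rho_\gamma(w)=1-\gamma$, while $w(t)+t$ is constant. So the substance of the conjecture lies in the range $\rho>1-\gamma$, where $w$ is nowhere Lipschitz. The introduction of \cite{GG} reports that work then in preparation seemed to refute a conjecture stated in \cite[Section 5.3]{GG}, and \cite{RT} quotes a negative result about reparametrizations. We have not seen that work, and we claim no priority for the bare fact that the exponent can drop. To our knowledge, the exact size of the drop and the set of attainable pairs are new.

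Explicit irregular paths are also hard to find. In dimension one, special self-affine functions such as the coordinates of Peano's curve can be treated by hand. Fourier decay for scalar Weierstrass and Takagi functions is studied in the recent preprints \cite{Wei,Tak}. For $d\ge2$, the difficulty of verifying \eqref{irr} for a given function is a stated motivation of \cite{GG}. We know of no earlier explicit family attaining (A) for all $d$ and $H$.

\subsection{Key Ideas of the Proof of Theorem \ref{main}}
At level $k$ we cut each interval into roughly $4^k$ pieces and add a small polygonal path. The polygon runs through $2^k$ finite lattices, one for each of $2^k$ prime ideals. A non-zero algebraic integer lies in only logarithmically many prime ideals. Consequently the average of a character over the vertices is roughly $2^{-k}$, which is square-root cancellation. This holds over so long a range of frequencies that nearly all relevant levels give cancellation at the same time.

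The gains from different levels must then be multiplied. The obstacle is continuity: each side of the polygon tilts all the later levels, so the pieces of the path are not translates of one another. For a lattice polygon, however, the slope takes at most $2^d$ values, each on the lattice points of a box. An exponential sum estimate that is uniform over boxes therefore suffices.

To pass from $W$ to $w$, we shift the values of $W^1(t)+t$ slightly, so that they acquire a bias of size about $N^{-b}$ modulo $1/N$. The bias is visible to the path $w(t)+t\ee$ at frequency $N\ee$. For $w$ itself, the corresponding term carries an oscillating factor $e(-Nt)$. The decay in the time frequency $\theta$ reduces this term by $N^{-(1-\gamma)}$, which is exactly the loss in (B).

\subsection{Relation to Earlier Constructions}
Obtaining Fourier decay from a count of prime divisors goes back to Kaufman \cite{Kaufman}. Fraser and Hambrook \cite{FH} extended the method to $\RR^d$ using number fields. Fraser, Hambrook and Ryou \cite{FHR} used prime ideals to make the losses logarithmic, and Lemma \ref{divisor} is a form of their divisor bound. Placing a small resonant piece inside a Salem measure is the method of Hambrook and {\L}aba \cite{HL}. Our point sets are lattices of Korobov's type \cite{Korobov}. Lai, Shi and Xie \cite{LSX} construct deterministic Salem Cantor sets by multiplying estimates from several levels, with Weil's bound as the input.

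The new ingredients here are the lattice polygons, which give continuous paths and estimates on every time interval, and the resonance that is visible for only one of the two drifts.

\section{Algebraic Number Theory}\label{sec nt}

Let $\ell=2d+1$, and list the odd primes congruent to $2$ modulo $\ell$ as $p_1<p_2<\cdots$. For $k\ge1$, put
\[
\cP_k=\{p_j:2^k\le j<2^{k+1}\},\qquad P_k=\max\cP_k .
\]
The prime number theorem for arithmetic progressions gives $p_j\lesssim j\log(2j)$. Hence
\begin{equation}\label{prime size}
2^k\le p\le P_k\lesssim k2^k\qquad(p\in\cP_k).
\end{equation}
From now on, $p$ denotes one of the primes $p_j$. Since $\gcd(\ell,p-1)=1$, there is a unique $\alpha_p\in\{1,\dots,p-1\}$ with $\alpha_p^\ell\equiv2\pmod p$. Define
\[
L_p=\{n\in\ZZ^{d+1}:n_0+n_1\alpha_p+\dots+n_d\alpha_p^d\equiv0\pmod p\}.
\]

\begin{lemma}\label{divisor}
A non-zero $n\in\ZZ^{d+1}$ belongs to $L_p$ for $O(\log(2|n|))$ primes $p$.
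\end{lemma}

\begin{proof}
Let $\vartheta=2^{1/\ell}$ and $\cO=\ZZ[\vartheta]$. The polynomial $x^\ell-2$ is irreducible and $d<\ell$, so $\beta=\sum_{i=0}^dn_i\vartheta^i$ is non-zero. Each conjugate of $\beta$ has modulus at most $2(d+1)|n|$. Thus
\[
[\cO:\beta\cO]=|\mathrm{Norm}(\beta)|\le(2(d+1)|n|)^\ell .
\]
The ring homomorphism $\cO\to\ZZ/p\ZZ$ sending $\vartheta$ to $\alpha_p$ has as its kernel a prime ideal $\mathfrak p$ of index $p$. If $n\in L_p$, then $\beta\cO\subseteq\mathfrak p$, and so $p$ divides $[\cO:\beta\cO]$. A positive integer $M$ has at most $\log_2M$ prime divisors.
\end{proof}

A \emph{box} is a product of intervals, each of which may include or omit its endpoints. For $0\le r<p$ and $\zeta\in\RR^{d+1}$, define
\begin{align*}
z_p(r)&=\big(r/p,\{r\alpha_p/p\},\dots,\{r\alpha_p^d/p\}\big),\\
S_p(\zeta)&=\sup_{U}\Big|\frac1p\sum_{r:\,z_p(r)\in U}e(\zeta\cdot z_p(r))\Big|,
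\end{align*}
where the supremum is over boxes $U\subseteq[0,1)^{d+1}$.

\begin{lemma}\label{box lemma}
If $|\zeta|\ge P_k$, then $\sum_{p\in\cP_k}S_p(\zeta)\lesssim k^{d+1}\log|\zeta|$.
\end{lemma}

\begin{proof}
Fix $p\in\cP_k$ and $U=U_0\times\dots\times U_d$. By Fourier inversion on $\ZZ/p\ZZ$, for integers $0\le y<p$ we have
\[
\mathbf 1_{U_i}(y/p)\,e(\zeta_iy/p)=\sum_{\substack{n_i\in\ZZ\\-p/2<n_i-\zeta_i\le p/2}}c_i(n_i)\,e(n_iy/p),
\]
where $c_i(n_i)=p^{-1}\sum_{y:\,y/p\in U_i}e((\zeta_i-n_i)y/p)$. This is a geometric sum, so
\[
|c_i(n_i)|\le\min\Big\{1,\frac1{2|n_i-\zeta_i|}\Big\}\le\frac2{1+|n_i-\zeta_i|}.
\]
In the $i$th identity, let $y$ be the residue of $r\alpha_p^i$. Multiply the $d+1$ identities and average over $r$. Only the terms with $n\in L_p$ survive, and therefore
\[
S_p(\zeta)\le\sum_{\substack{n\in L_p\\|n-\zeta|\le P_k/2}}\ \prod_{i=0}^d\frac2{1+|n_i-\zeta_i|}.
\]
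Since $|\zeta|\ge P_k$, every $n$ here satisfies $0<|n|\le2|\zeta|$. When we sum over $p$, Lemma \ref{divisor} shows that each $n$ occurs $O(\log|\zeta|)$ times. The sum of the products over all $n\in\ZZ^{d+1}$ with $|n-\zeta|\le P_k/2$ is $O((\log P_k)^{d+1})=O(k^{d+1})$.
\end{proof}

\section{Intermediate Functions}\label{sec functions}

\subsection{The Polygons \texorpdfstring{$g_k$}{gk}}
For $k\ge1$, consider the points
\[
t_{j,r}=2^{-k}(j+r/p),\qquad 0\le j<2^k,\quad p=p_{2^k+j},\quad0\le r\le p .
\]
The intervals $[t_{j,r},t_{j,r+1}]$ with $r<p$ form a partition $\cJ_k$ of $[0,1]$. Let $g_k:[0,1]\to[0,1]^d$ be affine on each of them, with
\[
g_k(t_{j,r})=\big(\{r\alpha_p/p\},\dots,\{r\alpha_p^d/p\}\big).
\]
The right side vanishes when $r=0$ or $r=p$. So $g_k$ is well defined and continuous, and $g_k(0)=g_k(1)=0$. By \eqref{prime size},
\begin{equation}\label{g size}
\#\cJ_k\lesssim k4^k,\qquad[g_k]_1\lesssim k4^k .
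\end{equation}

\begin{lemma}\label{one step}
Let $\sigma\in\RR$ and $\omega\in\RR^d$, and suppose that $\zeta=(2^{-k}\sigma,\omega)$ satisfies $|\zeta|\ge P_k$. For $J\in\cJ_k$, let $c_J$ be a complex number that depends only on $|J|$ and $\Delta_Jg_k$. Then
\[
\Big|\sum_{J\in\cJ_k}|J|\,c_J\,e(\sigma t_J+\omega\cdot g_k(t_J))\Big|\lesssim2^{-k}k^{d+1}\log|\zeta|\,\max_J|c_J| .
\]
\end{lemma}

\begin{proof}
Fix $j$ and $p=p_{2^k+j}$, and let $J=[t_{j,r},t_{j,r+1}]$. Then $|J|=2^{-k}/p$ and
\[
\sigma t_J+\omega\cdot g_k(t_J)=2^{-k}\sigma j+\zeta\cdot z_p(r).
\]
Put $u_i=\{\alpha_p^i/p\}$. The $i$th coordinate of $\Delta_Jg_k$ equals $u_i$ if $\{r\alpha_p^i/p\}<1-u_i$, and equals $u_i-1$ otherwise. Hence $[0,1)^{d+1}$ splits into $2^d$ boxes such that $c_J$ depends only on which box contains $z_p(r)$. The terms with this $j$ therefore contribute at most $2^d2^{-k}S_p(\zeta)\max_J|c_J|$. Sum over $j$ and apply Lemma \ref{box lemma}.
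\end{proof}

\subsection{The Functions \texorpdfstring{$V_k$}{Vk} and \texorpdfstring{$W$}{W}}
Define nested partitions of $[0,1]$ by
\[
\cD_0=\{[0,1]\},\qquad\cD_k=\{t_I+|I|J:I\in\cD_{k-1},\ J\in\cJ_k\}.
\]
By \eqref{prime size}, there is a constant $C_0$ such that
\begin{equation}\label{lengths}
2^{-k^2-C_0k\log(2k)}\le|I|\le\prod_{i=1}^k4^{-i}=2^{-k(k+1)}\qquad(I\in\cD_k,\ k\ge1).
\end{equation}
Fix $0\le H\le1$. Define $V_k:[0,1]\to\RR^d$ by
\[
V_k(t_I+|I|y)=8^{-k}|I|^Hg_k(y)\qquad(I\in\cD_{k-1},\ 0\le y\le1),
\]
and set
\begin{equation}\label{W def}
W=\sum_{k=1}^\infty V_k,\qquad W_K=\sum_{k=1}^KV_k .
\end{equation}
Each $V_k$ is continuous, is affine on the members of $\cD_k$, and vanishes at the endpoints of the members of $\cD_{k-1}$.

\begin{lemma}\label{holder}
The path $W$ is continuous. For all $K\ge1$,
\[
[W]_H+[W_K]_H\lesssim1,\qquad\|W-W_K\|_\infty\le8^{-K}2^{-HK^2}.
\]
\end{lemma}

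\begin{proof}
By \eqref{lengths}, $\|V_k\|_\infty\le8^{-k}2^{-Hk(k-1)}$. This gives continuity and the second estimate. If $s$ and $t$ lie in the same $I\in\cD_{k-1}$, then \eqref{g size} gives
\[
|V_k(t)-V_k(s)|\lesssim k2^{-k}|I|^{H-1}|t-s|\le k2^{-k}|t-s|^H .
\]
If $s<t$ lie in different intervals, compare $s$ with the right endpoint of its interval and $t$ with the left endpoint of its interval. Since $V_k$ vanishes at both, the same bound holds up to a factor $2$. Thus $[V_k]_H\lesssim k2^{-k}$, which is summable.
\end{proof}

\section{Fourier Analysis of \texorpdfstring{$W$}{W}}\label{sec fourier}

For use in Section \ref{sec w}, we allow a different frequency at each level. Let $R\ge3$, and consider a phase
\begin{equation}\label{phase}
\Phi(u)=\theta u+\sum_{k=1}^\infty\eta_k\cdot V_k(u),\qquad|\theta|\le R,\quad|\eta_k|\le R .
\end{equation}
For $I\in\cD_{k-1}$, put
\[
\zeta_I=\big(2^{-k}\Delta_I\Phi,\ 8^{-k}|I|^H\eta_k\big)\in\RR^{d+1}.
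\]
Note that $|\zeta_I|\lesssim R$. We say that level $k$ is \emph{active} if $|\zeta_I|\ge P_k$ for every $I\in\cD_{k-1}$. For a finite set $\cA$ of levels, let $\Sigma(\cA)=\sum_{k\in\cA}2k$.

\begin{lemma}\label{product}
Let $x\ge2$, and suppose that $\log R\lesssim x^2$. If $\cA\subseteq[1,x]$ is a set of active levels, then for $0\le s<t\le1$,
\[
\Big|\int_s^te(\Phi(u))\,du\Big|\le(t-s)^\gamma\,2^{-\kappa\Sigma(\cA)+O(x\log x)} .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: One level.} For $I\in\cD_k$, let
\[
F(I)=\frac1{|I|}\int_Ie(\Phi(u)-\Phi(t_I))\,du,\qquad M_k=\max_{I\in\cD_k}|F(I)|\le1 .
\]
The functions $V_1,\dots,V_k$ are affine on $I$. For $i>k$, the function $y\mapsto|I|^{-H}V_i(t_I+|I|y)$ vanishes at $0$ and $1$, and it is the same for all $I\in\cD_k$. Hence
\[
\Phi(t_I+|I|y)-\Phi(t_I)=y\,\Delta_I\Phi+|I|^H\Psi_k(y),
\]
where $\Psi_k$ does not depend on $I$. So, for fixed $\Phi$ and $k$, the number $F(I)$ depends only on $|I|$ and $\Delta_I\Phi$.

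Now fix $I\in\cD_{k-1}$. Put $\sigma=\Delta_I\Phi$ and $\omega=8^{-k}|I|^H\eta_k$, and write $I_J=t_I+|I|J$ for $J\in\cJ_k$. The functions $V_i$ with $i>k$ vanish at the endpoints of $I_J$. Therefore
\begin{gather*}
F(I)=\sum_{J\in\cJ_k}|J|\,F(I_J)\,e(\sigma t_J+\omega\cdot g_k(t_J)),\\
|I_J|=|I||J|,\qquad\Delta_{I_J}\Phi=\sigma|J|+\omega\cdot\Delta_Jg_k .
\end{gather*}
The first line gives $M_{k-1}\le M_k$. The second shows that $c_J=F(I_J)$ depends only on $|J|$ and $\Delta_Jg_k$. By Lemma \ref{one step},
\[
M_{k-1}\le Q\,2^{-k}M_k\qquad(k\in\cA),
\]
for some $Q$ with $1\le Q\lesssim x^{d+1}\log R\lesssim x^{d+3}$.

\emph{Step 2: Intervals of the partitions.} Let $n=\lfloor x\rfloor$, and let $I\in\cD_j$ with $0\le j\le n$. By \eqref{lengths}, $|I|^\kappa\le\prod_{k\le j}4^{-\kappa k}$. Also $2^{-k}\le4^{-\kappa k}$, because $\kappa\le1/2$. Iterating Step 1 gives
\begin{equation}\label{cell}
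\Big|\int_Ie(\Phi)\Big|\le|I|\,Q^n\prod_{k\in\cA,\ k>j}2^{-k}\le|I|^\gamma Q^n2^{-\kappa\Sigma(\cA)} .
\end{equation}
The final bound in \eqref{cell} also holds for every subinterval $I$ of a member of $\cD_n$, since then $|I|^\kappa\le2^{-\kappa\Sigma(\cA)}$.

\emph{Step 3: General intervals.} Take the maximal members of $\cD_0\cup\dots\cup\cD_n$ contained in $[s,t]$. They cover $[s,t]$, apart from at most two subintervals of members of $\cD_n$. The parent of a maximal member of $\cD_k$, $k\ge1$, has $s$ or $t$ in its interior. So there are at most $2\,\#\cJ_k$ such members. By \eqref{g size}, we have split $[s,t]$ into $O(8^n)$ intervals satisfying \eqref{cell}. Finally, $8^nQ^n=2^{O(x\log x)}$.
\end{proof}

\begin{lemma}\label{active}
Let $0<h\le1$ with $h\ge H$. There is a constant $C_1$ with the following property. Suppose that $x\ge2$, $0\le y\le x$ and $1\le k\le y-C_1\log x$. Then level $k$ is active in each of these cases:
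\begin{enumerate}[(a)]
\item $|\eta_k|\ge2^{hy^2-1}$;
\item $\eta_1=\dots=\eta_k$ and $|\theta|\ge2^{y^2-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $C_1\ge C_0$, and let $I\in\cD_{k-1}$. We have $y^2-k^2\ge2C_1k\log x$ and $\log(2k)\le2\log x$. Since $I$ contains a member of $\cD_k$, \eqref{lengths} gives
\[
|I|\,2^{y^2}\ge Y:=2^{(C_1-C_0)k}\ge1 .
\]
Let $D=\max\{|\Delta_I\Phi|,|I|^H|\eta_k|\}$, so that $|\zeta_I|\ge8^{-k}D$. In case (a), $D\ge|I|^h|\eta_k|\ge Y^h/2$. In case (b), $\Delta_I\Phi=\theta|I|+\eta_k\cdot\Delta_IW$, and $|\Delta_IW|\lesssim|I|^H$ by Lemma \ref{holder}. Hence $D\gtrsim|\theta||I|\ge Y/2$.

In both cases $|\zeta_I|\gtrsim8^{-k}Y^h$, with a constant independent of $C_1$. By \eqref{prime size}, a large enough $C_1$ gives $|\zeta_I|\ge P_k$ for all $k\ge1$.
\end{proof}

We will use the following count several times. If $x\ge2$, $y_1\ge0$ and $0\le y_2\le x$, then
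\begin{equation}\label{count}
\Sigma\big(\{k:y_1<k\le y_2-C_1\log x\}\big)\ge y_2^2-y_1^2-O(x\log x).
\end{equation}
This holds also when the set is empty.

\begin{proof}[Proof of Theorem \ref{W thm}]
The regularity of $W$ is Lemma \ref{holder}. Let $T=\max\{|\theta|,|\xi|^{1/h}\}$. The estimate is trivial for bounded $T$, so assume that $T=2^{x^2}$ with $x\ge2$. Take $\eta_k=\xi$ for all $k$, and $R=T$. One of the two cases of Lemma \ref{active} applies with $y=x$, so every level $k\le x-C_1\log x$ is active. By Lemma \ref{product} and \eqref{count}, the integral is at most
\[
(t-s)^\gamma2^{-\kappa x^2+O(x\log x)}\lesssim(t-s)^\gamma T^{-\kappa+\eps}.\qedhere
\]
\end{proof}

\section{Construction and Irregularity of \texorpdfstring{$w$}{w}}\label{sec w}

Fix the data of Theorem \ref{main}; in particular, $H>0$. An invertible linear map of $\RR^d$ preserves $\rho_\gamma$ and the H\"older class, so we may assume that $v=\ee$. Write $a_0=a$ and $a_1=b$.

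\subsection{Construction of \texorpdfstring{$w$}{w}}
For $K\ge1$, let $\tau_K=0$ if $K$ is even and $\tau_K=1$ if $K$ is odd. Put
\[
B_K=\big[\tfrac12+2^{-K-1},\tfrac12+2^{-K}\big],\qquad N_K=2^{HK^2},\qquad\delta_K=4^{-K}N_K^{-a_{\tau_K}} .
\]
Let $\Lambda(u)=\operatorname{dist}(u,\ZZ)$. Define
\[
f_K(t)=\frac{\delta_K}{N_K}\,\Lambda\big(N_K(W_K^1(t)+\tau_Kt)\big)\qquad(t\in B_K).
\]
Extend $f_K$ continuously to $[0,1]$ by making it constant on each side of $B_K$. Our path is
\begin{equation}\label{w def}
w=W+\sum_{K=1}^\infty f_K\,\ee .
\end{equation}
Since $\Lambda$ is $1$-Lipschitz, Lemma \ref{holder} gives $\|f_K\|_\infty+[f_K]_H\lesssim4^{-K}$. Thus $w$ is $H$-H\"older.

For $\tau\in\{0,1\}$, let $w_\tau(t)=w(t)+\tau t\ee$. Theorem \ref{main} is the assertion that $\rho_\gamma(w_\tau)=a_\tau$ for both values of $\tau$.

\subsection{A Fourier Expansion}
For $\lambda\in\RR$, let $A_\lambda(m)$ be the Fourier coefficients of the $1$-periodic function $e(\lambda\Lambda(u))$.

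\begin{lemma}\label{coeff}
The coefficients satisfy:
\begin{enumerate}[(a)]
\item $|A_\lambda(m)|\le|\lambda|/m^2$ if $m\ne0$ and $|m|\ge2|\lambda|$;
\item $\sum_m|A_\lambda(m)|\lesssim\log(2+|\lambda|)$;
\item $|A_\lambda(-1)|\ge\lambda/2$ if $0<\lambda\le1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
A_\lambda(m)=\int_0^{1/2}\big(e((\lambda-m)u)+e((\lambda+m)u)\big)\,du
=\frac{\lambda\,\big((-1)^me(\lambda/2)-1\big)}{\pi i\,(\lambda^2-m^2)},
\]
where the second equality requires $m\ne\pm\lambda$. The last expression gives (a) and (c). The integral is $O((1+|m-\lambda|)^{-1}+(1+|m+\lambda|)^{-1})$. Using this for $|m|\le2|\lambda|$, and (a) for the other $m$, gives (b).
\end{proof}

Fix $K\ge1$, $\tau\in\{0,1\}$ and $\xi\in\RR^d$. Abbreviate
\[
N=N_K,\qquad X=|\xi|,\qquad\lambda=\delta_K\xi^1/N .
\]
Bounded frequencies do not affect $\rho_\gamma$, so we assume that $X=2^{Hx^2}$ with $x\ge2$.

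Every $f_{K'}$ with $K'\ne K$ is constant on $B_K$. Hence there is a constant $c$ of modulus $1$ such that
\begin{equation}\label{expansion}
e(\xi\cdot w_\tau(u))=c\sum_{m\in\ZZ}A_\lambda(m)\,e(\Phi_m(u))\qquad(u\in B_K),
\end{equation}
where the series converges uniformly and
\[
\Phi_m(u)=(\tau\xi^1+\tau_KmN)\,u+(\xi+mN\ee)\cdot W_K(u)+\xi\cdot(W-W_K)(u).
\]
This phase has the form \eqref{phase}, with $\eta_k=\xi+mN\ee$ for $k\le K$ and $\eta_k=\xi$ for $k>K$.

Call $m$ \emph{resonant} if $|\xi+mN\ee|<\frac12\min\{X,N\}$. There is at most one resonant $m$, and if it exists then
\begin{equation}\label{res facts}
m\ne0,\qquad N/2\le|\xi^1|\le X\le2|m|N .
\end{equation}

\begin{lemma}\label{nonres}
For $\eps>0$ and $0\le s<t\le1$,
\[
\sum_{m\text{ not resonant}}|A_\lambda(m)|\,\Big|\int_s^te(\Phi_m)\Big|\lesssim(t-s)^\gamma X^{-\kappa/H+\eps}.
\]
\end{lemma}

\begin{proof}
Let $M=X^{1+1/H}/N$. Since $|\lambda|\le X/(4N)\le M/2$, Lemma \ref{coeff}(a) gives
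\[
\sum_{|m|>M}|A_\lambda(m)|\lesssim|\lambda|/M\le X^{-1/H}.
\]
This is valid also when $M<1$. For these $m$, the trivial bound $t-s$ on the integral suffices.

Now let $m$ be non-resonant with $|m|\le M$. We can take $R=3X^{1+1/H}$ in \eqref{phase}, so $\log R\lesssim x^2$. Apply Lemma \ref{active}(a) with $h=H$, first with $y=\min\{x,K\}$ and then with $y=x$. It shows that the levels
\[
k\le\min\{x,K\}-C_1\log x\qquad\text{and}\qquad K<k\le x-C_1\log x
\]
are active. By \eqref{count}, they form a set $\cA$ with $\Sigma(\cA)\ge x^2-O(x\log x)$. Lemma \ref{product} bounds the integral by $O((t-s)^\gamma X^{-\kappa/H+\eps/2})$. Sum over $m$ using Lemma \ref{coeff}(b) and $|\lambda|\le X$.
\end{proof}

The next lemma is where (A) and (B) are used.

\begin{lemma}\label{res}
If $m$ is resonant, then for $\eps>0$ and $0\le s<t\le1$,
\[
|A_\lambda(m)|\,\Big|\int_s^te(\Phi_m)\Big|\lesssim(t-s)^\gamma X^{-a_\tau+\eps}.
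\]
\end{lemma}

\begin{proof}
By \eqref{res facts}, $|\lambda|\le2\delta_K|m|\le|m|/2$. So Lemma \ref{coeff}(a) gives
\begin{equation}\label{res coeff}
|A_\lambda(m)|\le2\delta_K\le N^{-a_{\tau_K}} .
\end{equation}
Resonance implies $|m|N\le2X$, so we can take $R=3X$. As in the previous proof, the levels $K<k\le x-C_1\log x$ are active.

Suppose that $\tau\ne\tau_K$. Then the time frequency $\theta=\tau\xi^1+\tau_KmN$ equals either $\xi^1$ or $mN$, so $|\theta|\ge N/2$ by \eqref{res facts}. Let $y=\min\{x,\sqrt H\,K\}\le K$. By Lemma \ref{active}(b), the levels $k\le y-C_1\log x$ are active as well. Moreover, $X\ge N/2$ gives $x^2\ge Hx^2\ge HK^2-1$, so $y^2\ge HK^2-1$.

Whether or not $\tau=\tau_K$, \eqref{count} therefore provides a set $\cA\subseteq[1,x]$ of active levels with
\[
\Sigma(\cA)\ge x^2-K^2+|\tau-\tau_K|HK^2-O(x\log x).
\]
By Lemma \ref{product} and \eqref{res coeff}, the quantity to be estimated is
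\[
\lesssim(t-s)^\gamma X^\eps\,(X/N)^{-\kappa/H}\,N^{-a_{\tau_K}-\kappa|\tau-\tau_K|}.
\]
By (B), $a_{\tau_K}+\kappa|\tau-\tau_K|\ge a_\tau$. By (A) and $X/N\ge1/2$, we have $(X/N)^{-\kappa/H}\lesssim(X/N)^{-a_\tau}$. The lemma follows.
\end{proof}

\subsection{Irregularity of \texorpdfstring{$w_0$ and $w_1$}{w0 and w1}}

\begin{prop}\label{lower}
$\rho_\gamma(w_\tau)\ge a_\tau$ for $\tau\in\{0,1\}$.
\end{prop}

\begin{proof}
We must show that, for every $\eps>0$,
\begin{equation}\label{goal}
\Big|\int_s^te(\xi\cdot w_\tau(u))\,du\Big|\lesssim(t-s)^\gamma X^{-a_\tau+\eps}.
\end{equation}
If $[s,t]\subseteq B_K$, this follows from \eqref{expansion}, Lemmas \ref{nonres} and \ref{res}, and (A). The constant does not depend on $K$. If $[s,t]\subseteq[0,1/2]$, then $w-W$ is constant on $[s,t]$, and \eqref{goal} follows from Theorem \ref{W thm} with $h=H$ and $\theta=\tau\xi^1$.

A general interval splits into its intersections with $[0,1/2]$ and with the $B_K$. At most two of the $B_K$ have $s$ or $t$ in their interior. Those contained in $[s,t]$ have distinct dyadic lengths, all at most $t-s$. Hence $\sum_K|[s,t]\cap B_K|^\gamma\lesssim(t-s)^\gamma$, and \eqref{goal} follows by summation.
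\end{proof}

\section{Failure of the Irregularity Estimate}\label{sec failure}

\begin{lemma}\label{big}
Suppose that $a_\tau<\kappa/H$. For all large $K$ with $\tau_K=\tau$,
\[
\Big|\int_{B_K}e(N_Kw_\tau^1(u))\,du\Big|\gtrsim8^{-K}N_K^{-a_\tau}.
\]
\end{lemma}

\begin{proof}
Use \eqref{expansion} with $\xi=N_K\ee$, so that $X=N_K$ and $\lambda=\delta_K$. The resonant index is $m=-1$. Because $\tau=\tau_K$, the linear term of $\Phi_{-1}$ vanishes, and
\[
\Phi_{-1}=N_K(W^1-W_K^1).
\]
By Lemma \ref{holder}, $|\Phi_{-1}|\le8^{-K}$, and so $\operatorname{Re}e(\Phi_{-1})\ge1/2$. By Lemma \ref{coeff}(c), the integral of the resonant term has modulus at least
\[
\tfrac14\delta_K|B_K|=\tfrac18\,8^{-K}N_K^{-a_\tau}.
\]
By Lemma \ref{nonres}, the other terms contribute $O(N_K^{-\kappa/H+\eps})$. Choose $\eps<\kappa/H-a_\tau$. Since $8^K=N_K^{3/(HK)}$, this error is negligible for large $K$.
\end{proof}

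\begin{prop}\label{upper}
$\rho_\gamma(w_\tau)\le a_\tau$ for $\tau\in\{0,1\}$.
\end{prop}

\begin{proof}
If $a_\tau=\kappa/H$, apply Theorem \ref{known}(A). Otherwise, suppose that $w_\tau$ is $(\rho,\gamma)$-irregular. Lemma \ref{big} gives $N_K^{-a_\tau-3/(HK)}\lesssim N_K^{-\rho}$ for infinitely many $K$. Hence $\rho\le a_\tau$.
\end{proof}

Propositions \ref{lower} and \ref{upper} together prove Theorem \ref{main}.

\section{Necessity of (A) and (B)}\label{sec necessary}

If a path $Z$ is $(\rho,\gamma)$-irregular and $G$ is Lipschitz on $[s,t]$, then integration by parts gives
\begin{equation}\label{parts}
\Big|\int_s^te(\xi\cdot Z(u))G(u)\,du\Big|\lesssim\Big(|G(t)|+\int_s^t|G'|\Big)(t-s)^\gamma(1+|\xi|)^{-\rho}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{known}]
Let $w$ be $(\rho,\gamma)$-irregular, and let $|\xi|\ge1$.

For a small constant $c>0$ and $t=c|\xi|^{-1/H}$, the function $\xi\cdot w$ varies by at most $1/8$ on $[0,t]$. So \eqref{irr} gives $t\lesssim t^\gamma|\xi|^{-\rho}$. Letting $|\xi|\to\infty$, we get $\rho\le\kappa/H$. The same argument applies to $w+\varphi$, and (A) follows.

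Next, split $[s,t]$ into $n=\lceil|\xi|(t-s)\rceil\le2|\xi|$ equal intervals. On each of them, $G=e(\xi\cdot\varphi)$ satisfies $\int|G'|\lesssim1$. By \eqref{parts},
\[
\Big|\int_s^te(\xi\cdot(w+\varphi))\Big|\lesssim n\Big(\frac{t-s}n\Big)^\gamma|\xi|^{-\rho}\lesssim(t-s)^\gamma|\xi|^{\kappa-\rho}.
\]
Thus $b\ge a-\kappa$. Replacing $(w,\varphi)$ by $(w+\varphi,-\varphi)$ gives $a\ge b-\kappa$, and (B) follows.
\end{proof}

\section{Appendix: Modifications for Nonlinear \texorpdfstring{$\varphi$}{phi}}\label{sec appendix}

\begin{proof}[Proof of Theorem \ref{nonlinear}]
Let $b=\max\{a-\kappa,0\}$. Then $(a,b)$ satisfies (A) and (B), and $b<\kappa/H$. Let $w$ be the path \eqref{w def} for this pair.

Choose $t_0\in(0,1)$ with $\varphi'(t_0)\ne0$. After an invertible linear change of coordinates for $\varphi$, we may assume that $(\varphi^1)'(t_0)=1$. Choose an increasing $C^2$ diffeomorphism $\psi$ of $[0,1]$ such that
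\[
\psi(t)=\tfrac12+\varphi^1(t)-\varphi^1(t_0)\qquad\text{for $t$ near $t_0$.}
\]
We show that the $H$-H\"older path $w\circ\psi$ has the required exponents.

For any path $Z$, a change of variables and \eqref{parts} with $G=(\psi^{-1})'$ give $\rho_\gamma(Z\circ\psi)\ge\rho_\gamma(Z)$. Applying this to $\psi^{-1}$ gives equality. Hence $\rho_\gamma(w\circ\psi)=a$, and
\[
\rho_\gamma(w\circ\psi+\varphi)=\rho_\gamma(Z),\qquad\text{where }Z=w+\varphi\circ\psi^{-1}.
\]
For $u$ near $1/2$, the function $Z^1(u)$ differs from $w^1(u)+u$ by a constant. In particular, this holds on $B_K$ for all large $K$. Lemma \ref{big} involves only the first coordinate on $B_K$, so its conclusion for $\tau=1$ holds with $Z$ in place of $w_1$. As in Proposition \ref{upper}, we get $\rho_\gamma(Z)\le b$. The reverse inequality follows from Theorem \ref{known}.
\end{proof}

\section{Glossary of Fixed Symbols}\label{sec glossary}

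\begin{itemize}
\item $\kappa=1-\gamma$: the loss in (B).
\item $\cP_k$, $P_k$, $\alpha_p$: the primes of level $k$, the largest of them, and the root of $x^{2d+1}-2$ modulo $p$ (Section \ref{sec nt}).
\item $g_k$, $\cJ_k$: the polygon of level $k$ and its partition (Section \ref{sec functions}).
\item $\cD_k$, $V_k$, $W$, $W_K$: the nested partitions, the rescaled polygons, their sum and its partial sums (Section \ref{sec functions}).
\item $C_0$, $C_1$: the constants in \eqref{lengths} and Lemma \ref{active}.
\item $B_K$, $N_K$, $\tau_K$, $\delta_K$: the time interval, frequency, drift and strength of the $K$th resonance (Section \ref{sec w}).
\item $a_0=a$, $a_1=b$: the exponents of $w_0=w$ and $w_1=w+t\ee$ (Section \ref{sec w}).
\end{itemize}

\end{document}
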